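\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\def\vec#1{\bm{#1}}
\def\abs#1{\left\lvert#1\right\rvert}
\def\scalar#1#2{\langle#1\vert#2\rangle}
\let\erf\relax\DeclareMathOperator{\erf}{erf}
\let\sgn\relax\DeclareMathOperator{\sgn}{sgn}
\let\Tr\relax\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Complex scaling and contact growth after a quench of the
  two-body interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A quench of the two-body interaction among three or more trapped
  particles populates infinitely many conformal towers.  We show that
  the evolved ground state is nevertheless the complex scaling of one
  stationary state.  This holds for any particle number and any pair
  of scale invariant interactions.  The $N$-body contact follows the
  exact law $\abs{\sin\omega_0t}^\gamma$, where $\gamma\hbar\omega_0$
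  is the difference of the ground-state energies.  For a thermal
  initial state its entire time dependence is given by an
  imaginary-time overlap of the interacting ground state.  We obtain
  explicit wave functions for three fermions quenched to unitarity and
  for $N$ bosons quenched to the Tonks-Girardeau limit.  For the
  unitary Fermi gas at leading order in the fugacity we find the
  three-body contact at all times: relative to equilibrium it rises as
  $0.658\,(k_BTt/\hbar)^{1.227}$ and saturates monotonically as
  $1-0.665\,\hbar/k_BTt$.
\end{abstract}
\maketitle


\section{Introduction}
\label{sec:intro}

Ultracold atoms can be brought to a scattering resonance faster than
they can respond, and the subsequent formation of correlations can be
followed in real time \cite{bardon2014, fletcher2017, dyke2021}.  At
short distances these correlations are measured by contacts.  Tan's
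contact counts close pairs \cite{tan2008}, while the three-body contact
counts close triples and sets the recombination rate
\cite{petrov2004, werner2022}.  In the unitary Fermi gas the three-body
contact carries the anomalous exponent $s=1.7727$.  Its equilibrium
value has very recently been computed at high temperature
\cite{leyronas2026} and measured \cite{heintze2026}.  This raises the
question of how it builds up after a quench.

The corresponding question for pairs is well understood.  Tan's contact
starts linearly in time \cite{sykes2014, qi2021}, and the two-body
problem has been solved for quenches and for power-law drives
\cite{kerin2020, sharell2026}.  The second-order virial expansion
\cite{sun2020} gives an arctangent law for the pair contact of a
thermal gas \cite{cui2024}.  Three-body quenches have been studied by
summing numerically over eigenstates, both for bosons
\cite{colussi2018, colussi2019} and for fermions \cite{kerin2022}.  The
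fermionic calculation was limited to zero angular momentum, which
excludes both the ground state and the channel that defines the
three-body contact.

An analytical approach was introduced by Enss, Cuadra Braatz and Gori
\cite{enss2022}.  They considered a quench to an \emph{$N$-body}
resonance, which leaves the hyperangular wave function unchanged, and
found that the evolved ground state is one stationary state of negative
energy, rescaled by the complex factor
$\lambda=\sqrt{e^{2i\omega_0t}-1}$.  For an initially ideal gas in
three dimensions their solution needs a short-distance cutoff when
$N>2$.  They left open the quench of the \emph{two-body} interaction
for $N>2$, in which the state spreads over many towers of levels.

Here we solve this problem for all scale invariant interactions.  We
begin in Sec.~\ref{sec:three} with three fermions and find the weights
of all towers in closed form.  In Sec.~\ref{sec:scaling} we show for
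any $N$ that every tower is resummed by the same scale factor
$\lambda$, into a state with the same negative energy.  The towers
therefore combine into a single complex scaling flow, which contains
the solution of Ref.~\cite{enss2022} as its one-tower case.

In Sec.~\ref{sec:appl} we derive the fidelity and the $N$-body contact,
and we extend the contact law to all temperatures.  This gives the
growth of the three-body contact in the nondegenerate unitary Fermi
gas.  We discuss the scope of the results in Sec.~\ref{sec:disc}.


\section{Interaction quench of three fermions}
\label{sec:three}

We start with the smallest Fermi system in which the quench changes the
hyperangular motion.  Two identical fermions $1,2$ of mass $m$ and a
third particle of mass $M$ are held in an isotropic trap of frequency
$\omega_0$.  We set $\hbar=m=\omega_0=k_B=1$ and drop the center of
mass, which is not affected by the quench.  In terms of mass-scaled
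Jacobi vectors $X=(\vec x,\vec y)$ with
$\vec x\propto\vec r_1-\vec r_3$, the ideal Hamiltonian is
$H_0=(-\Delta_X+R^2)/2$, where $x=R\sin\alpha$ and $y=R\cos\alpha$.
The exchange of the two fermions acts as
\begin{align}
  \label{eq:P}
  PX=(\vec x\sin\theta+\vec y\cos\theta,\;
  \vec x\cos\theta-\vec y\sin\theta),
\end{align}
with $\sin\theta=\mu\equiv m/(m+M)$.  At $t=0$ we impose the unitary
Bethe-Peierls condition $\Psi=\mathcal A(\vec y)/x+\mathcal O(x)$.

The eigenstates factorize as $\Psi=R^{-2}F(R)\phi(\Omega)$, where
$(-\Delta_\Omega+4)\phi=s^2\phi$ away from contact.  The ground state
has angular momentum $l=1$ and odd parity.  In this sector the
solutions are \cite{efimov1973, petrov2003, werner2006three}
\begin{align}
  \phi_s&=(1-P)\frac{\varphi_s(\alpha)}{\sin\alpha\cos\alpha}\,
  \frac{Y_{10}(\hat y)}{\sqrt{4\pi}},\\
  \varphi_s&=s\cos\bigl[s(\tfrac\pi2-\alpha)\bigr]
  -\tan\alpha\,\sin\bigl[s(\tfrac\pi2-\alpha)\bigr].\notag
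\end{align}
For $\alpha\to0$ they behave as
$[B(s)/\alpha+D(s)]Y_{10}/\sqrt{4\pi}+\mathcal O(\alpha)$, with
\begin{align}
  B(s)&=s\cos\frac{\pi s}2,\\
  D(s)&=(s^2-1)\sin\frac{\pi s}2
  +\frac{2s\cos s\theta}{\sin2\theta}-\frac{\sin s\theta}{\sin^2\theta}.
  \notag
\end{align}
The ideal exponents are the zeros $\sigma=3,5,\dotsc$ of $B$.  The
ideal ground state has $\sigma=3$ and $\phi_3\propto(z_1-z_2)/R$.  The
unitary exponents are the positive zeros of $D$ with $B\neq0$.  We take
$m/M<13.6$, so that there is no Efimov effect \cite{petrov2003}.  (At
$m/M\approx8.62$ the lowest root crosses the spurious zero $s=1$, and
our formulas hold as limits.)  The only other unitary channels are free
hyperspherical harmonics that vanish at contact \cite{werner2006three}.
They have higher degree than $\phi_3$ and are orthogonal to it.

The exchange term makes a direct integration of the overlaps difficult
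\cite{kerin2022}, but they are boundary terms.  We apply Green's
identity on the sphere, with measure
$\sin^2\!\alpha\cos^2\!\alpha\,d\alpha\,d\hat x\,d\hat y$, after
removing thin tubes around $\alpha=0$ and around its image under $P$.
The two tubes contribute equally, and for real $s,\tilde s$
\begin{align}
  \label{eq:green}
  (s^2-\tilde s^2)\scalar{\phi_{\tilde s}}{\phi_s}
  =2\bigl[D(s)B(\tilde s)-B(s)D(\tilde s)\bigr].
\end{align}
The limit $\tilde s\to s$ gives the norms
$\|\phi_s\|^2=B(s)D'(s)/s$ at a unitary exponent and
$\|\phi_\sigma\|^2=-B'(\sigma)D(\sigma)/\sigma$ at an ideal one.  The
squared overlap of the normalized channels is thus
\begin{align}
  \label{eq:w}
  w_{s\sigma}=-\frac{4s\sigma}{(s^2-\sigma^2)^2}\,
  \frac{B(s)}{D'(s)}\,\frac{D(\sigma)}{B'(\sigma)}.
\end{align}
With $B'(3)=3\pi/2$ and $D(3)=-8(1+\mu)$ we obtain for the ground state
\begin{align}
  \label{eq:expand}
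  \frac{\phi_3}{\|\phi_3\|}
  &=8\sqrt{\frac{1+\mu}\pi}\sum_s\frac{s\,\phi_s}{(s^2-9)D'(s)},\\
  \label{eq:w3}
  w_{s3}&=\frac{64(1+\mu)\,s^2\cos(\pi s/2)}{\pi(s^2-9)^2D'(s)}.
\end{align}
For equal masses the lowest exponents are $s=1.7727$, $4.3582$ and
$5.7164$, and their weights are $0.749$, $0.201$ and $0.039$.  Each of
the infinitely many channels carries a tower of radial states, which we
sum in the next section.


\section{Complex scaling flows with many towers}
\label{sec:scaling}

\subsection{Scale invariant $N$-particle systems}

Consider $N$ trapped particles with $d$ relative coordinates, and write
the relative wave function as $\Psi=R^{1-d/2}F(R,\Omega)$, with norm
$\int R\,dR\,d\Omega\,\abs F^2$.  We use only one property of a scale
invariant Hamiltonian, its hyperspherical separability.  There is an
orthonormal basis of channels $\Phi_j(\Omega)$, with real exponents
$s_j>-1$ that have no finite accumulation point.  On the channel with
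exponent $s$ the Hamiltonian acts as $h_s+R^2/2$, where
\begin{align}
  h_s=-\frac12\Bigl(\partial_R^2+\frac1R\partial_R\Bigr)
  +\frac{s^2}{2R^2},
\end{align}
with the boundary condition $F\propto R^s$ at the origin.  The
eigenstates in this channel form the tower
\begin{align}
  \label{eq:tower}
  e^s_q(R)=\sqrt{\frac{2\,q!}{\Gamma(1+s+q)}}\,
  R^se^{-R^2/2}L_q^{(s)}(R^2),
\end{align}
with energies $1+s+2q$ for $q=0,1,\dotsc$.  The states with $q=0$ are
called primary.

This property holds for ideal gases and for the Tonks-Girardeau gas.
It also holds for the unitary gas with any $N$ in the absence of an
Efimov effect \cite{werner2006unitary}.  A negative $s$ describes an
$N$-body resonance in three dimensions.  We quench from one such
Hamiltonian $H_0$, with exponents $\sigma$, to another one $H_1$, with
exponents $s_j$.  No relation between their channel bases is assumed.


\subsection{Analytical quench solution}

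Let the system start in the ground state, or any other primary state,
of $H_0$,
\begin{align}
  \label{eq:initial}
  F_0=\mathcal N R^\sigma e^{-R^2/2}\Phi^0(\Omega),\qquad E_0=1+\sigma,
\end{align}
with $\mathcal N^2=2/\Gamma(1+\sigma)$.  We write
$\Phi^0=\sum_jc_j\Phi_j$ and first evolve one channel $s$.  With the
abbreviations
\begin{align}
  \delta=\frac{s-\sigma}2,\qquad \nu=1+\frac{s+\sigma}2>0,
\end{align}
the integral
$\int_0^\infty x^{\nu-1}e^{-x}L_q^{(s)}(x)\,dx=\Gamma(\nu)(\delta)_q/q!$
gives the radial overlaps
\begin{align}
  \label{eq:radial}
  \scalar{e_q^s}{e_0^\sigma}
  =\frac{\Gamma(\nu)\,(\delta)_q}
  {\sqrt{\Gamma(1+\sigma)\,q!\,\Gamma(1+s+q)}}.
\end{align}
Here $(\delta)_q$ is the Pochhammer symbol.  Take
$\operatorname{Im}t<0$ for the moment, so that $v=e^{-2it}$ lies inside
the unit disk.  The evolved radial function is
\begin{align}
  \label{eq:series}
  \mathcal N\frac{\Gamma(\nu)\,e^{-i(1+s)t}}{\Gamma(1+s)}R^se^{-R^2/2}
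  \sum_q\frac{(\delta)_q\,v^q}{(1+s)_q}L_q^{(s)}(R^2).
\end{align}
The sum is a known generating function \cite{rainville1960} and equals
$(1-v)^{-\delta}{}_1F_1(\delta;1+s;-R^2v/(1-v))$.  Now
$v/(1-v)=\lambda^{-2}$ with the scale factor of Ref.~\cite{enss2022}.
We define its powers by
\begin{align}
  \label{eq:lambda}
  \lambda^2=e^{2it}-1,\qquad
  \lambda^p=e^{ipt}(1-e^{-2it})^{p/2},
\end{align}
with the principal branch in the last factor.  The prefactors then
combine as
\begin{align}
  \label{eq:combine}
  e^{-i(1+s)t}(1-v)^{-\delta}R^s
  =e^{-iE_0t}\lambda^\sigma\,(R/\lambda)^s.
\end{align}
The factor in front of $(R/\lambda)^s$ is the same in all towers.
Summing over the channels gives our main result,
\begin{align}
  \label{eq:main}
  F(R,\Omega,t)=\mathcal Ne^{-iE_0t}e^{-R^2/2}\,
  \lambda^\sigma u(R/\lambda,\Omega),
\end{align}
with the time independent profile
\begin{align}
  \label{eq:u}
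  u(\rho,\Omega)&=\sum_jc_jf_{s_j}(\rho)\,\Phi_j(\Omega),\\
  \label{eq:f}
  f_s(\rho)&=\frac{\Gamma(\nu)}{\Gamma(1+s)}\,\rho^s\,
  {}_1F_1(\delta;1+s;-\rho^2).
\end{align}

To complete the derivation we verify (i) that the channel sum converges
for complex $\rho$, (ii) that Eq.~\eqref{eq:main} holds at real times,
and (iii) that it is the scaling flow of one stationary state.

(i) For $s\ge\sigma$ we have $0\le\delta<1+s$.  The series for
${}_1F_1$ is then bounded term by term by the exponential series, and
\begin{align}
  \label{eq:bound}
  \abs{f_s(\rho)}\le\frac{\Gamma(1+\frac{s+\sigma}2)}{\Gamma(1+s)}\,
  \abs\rho^se^{\abs\rho^2}.
\end{align}
This decays faster than any exponential in $s$.  Since
$\sum_j\abs{c_j}^2=1$, the sum \eqref{eq:u} converges in the
hyperangular norm, locally uniformly on the Riemann surface of
$\ln\rho$.  The same holds after multiplying its terms by $s_j^2$.
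Hence $u$ is analytic in $\rho$ and obeys the contact conditions of
$H_1$.

(ii) Let $t$ approach a real value that is not a multiple of $\pi$.
The left side of Eq.~\eqref{eq:main} converges in norm to
$e^{-iH_1t}F_0$, because $H_1$ is bounded below.  By (i) the right side
converges locally uniformly in $R>0$.  The two limits therefore agree.
The remaining times follow from Eq.~\eqref{eq:tower}: a shift of $t$ by
$\pi$ multiplies channel $j$ by $e^{-i\pi(1+s_j)}$.  In
Eq.~\eqref{eq:main} this is a passage to the next sheet of $u$.

(iii) Kummer's equation for Eq.~\eqref{eq:f} reads
$h_sf_s=\rho f_s'-\sigma f_s$.  For any function $f$ one also has
\begin{align}
  \bigl(h_s+\tfrac12\rho^2\bigr)e^{\rho^2/2}f
  =e^{\rho^2/2}(h_sf-\rho f'-f).
\end{align}
Thus every term of $\tilde F=\mathcal Ne^{\rho^2/2}u$ has the
eigenvalue $-(1+\sigma)$, whatever its exponent $s_j$, and
\begin{align}
  \label{eq:ghost}
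  H_1\tilde F=-E_0\tilde F
\end{align}
holds as a differential equation.  Define the complex time
$\tau=-t-i\ln\lambda$.  From $\dot\lambda/\lambda=i(1+\lambda^{-2})$ it
follows that $\dot\tau=\lambda^{-2}$, and Eq.~\eqref{eq:main} takes the
scaling form
\begin{align}
  F=\frac{e^{iE_0\tau}}\lambda
  \exp\Bigl(\frac{iR^2\dot\lambda}{2\lambda}\Bigr)
  \tilde F(R/\lambda,\Omega).
\end{align}

The derivation used only the form \eqref{eq:initial} with $\sigma>-1$.
An excited eigenstate $e_q^\sigma\Phi^0$ is a combination of $q+1$ such
functions, with exponents $\sigma,\sigma+2,\dotsc,\sigma+2q$.  It
therefore evolves as a sum of $q+1$ flows.  If the trap frequency
$\omega(t)$ also varies after the quench, the real scaling
transformation of Refs.~\cite{pitaevskii1997, werner2006unitary} gives
the solution $b^{-1}e^{i\dot bR^2/2b}F(R/b,\Omega,\int_0^tdt'/b^2)$,
where $\ddot b+\omega^2b=b^{-3}$, $b(0)=1$ and $\dot b(0)=0$.


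\subsection{Examples}

For a single channel with $s=-\sigma$ and $0<\sigma<1$,
Eq.~\eqref{eq:f} reduces to
$f=\rho^\sigma[1-\Gamma(-\sigma,\rho^2)/\Gamma(-\sigma)]$.  This is the
solution of Ref.~\cite{enss2022}.

For three fermions quenched from the ideal ground state to unitarity we
set $\sigma=3$ and insert Eq.~\eqref{eq:expand}:
\begin{align}
  \label{eq:uthree}
  u(\rho,\Omega)=8\sqrt{\frac{1+\mu}\pi}
  \sum_s\frac{s\,f_s(\rho)\,\phi_s(\Omega)}{(s^2-9)D'(s)}.
\end{align}

In one dimension the channel sum can be carried out for every $N$.
Expanding the Bessel function and applying Kummer's transformation
shows that, for $\rho>0$,
\begin{align}
  f_s(\rho)=\int_0^\infty R\,dR\;2e^{-\rho^2-R^2}I_s(2\rho R)\,R^\sigma.
\end{align}
The kernel is that of $e^{-h_s/2}$.  Hence $u$ is the result of
evolving $R^\sigma\Phi^0$ for an imaginary time $1/2$, with the
interaction but without the trap.

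Consider ideal bosons quenched to infinite repulsion
\cite{kehrberger2018, collura2018}.  The function $R^\sigma\Phi^0$
corresponds to a constant wave function.  Its imaginary-time evolution
is the probability that $N$ Brownian particles started at
$x_1<\dots<x_N$ have not met, which is known to be a Pfaffian
\cite{katori2002}.  Indeed, it is the integral of
$\det[k_i(y_j)]$ over $y_1<\dots<y_N$, with
$k_i(y)=e^{-(y-x_i)^2}/\sqrt\pi$ \cite{karlin1959}.  By de Bruijn's
identity \cite{debruijn1955} this is the Pfaffian of
$\iint\sgn(y'-y)k_i(y)k_j(y')\,dy\,dy'=\erf[(x_j-x_i)/\sqrt2]$.  By (i)
we may continue to complex scale.  Restoring the center of mass, we
obtain
\begin{align}
  \label{eq:pf}
  \Psi(t)=e^{-iNt/2}\,\Psi(0)\,
  \Pf\Bigl[\erf\frac{x_j-x_i}{\sqrt2\,\lambda(t)}\Bigr]_{i,j=1}^N
\end{align}
for $x_1<\dots<x_N$.  For odd $N$ the matrix is bordered by a last
column of ones and the corresponding antisymmetric row.


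\section{Applications}
\label{sec:appl}

\subsection{Fidelity and contact}

The return amplitude follows from Eq.~\eqref{eq:radial}:
\begin{align}
  \label{eq:fid}
  e^{iE_0t}\scalar{F_0}{F(t)}
  &=\sum_j\abs{c_j}^2G_{\sigma\to s_j}(e^{-2it}),\\
  \label{eq:G}
  G_{\sigma\to s}(v)
  &=\frac{\Gamma(\nu)^2\,v^\delta\,{}_2F_1(\delta,\delta;1+s;v)}
  {\Gamma(1+\sigma)\Gamma(1+s)},
\end{align}
where $v^\delta=e^{-2i\delta t}$.  For three fermions $\abs{c_j}^2$ is
given by Eq.~\eqref{eq:w}.  That formula holds for every $l$ with the
appropriate $B$ and $D$, which allows a check.  For $l=0$ and equal
masses one has $B=\sin(\pi s/2)$ and
$D=-s\cos(\pi s/2)-(4/\sqrt3)\sin(\pi s/6)$.  Starting from $\sigma=4$,
the states $(s,q)=(2.166,0)$, $(5.127,0)$ and $(2.166,1)$ then have
probabilities $0.499$, $0.297$ and $0.132$, in agreement with
Ref.~\cite{kerin2022}.

Next, let $\Phi$ be a channel of $H_1$ with exponent $s$.  Its primary
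state is $F_1=e_0^s\Phi$, with energy $E_1=1+s$.  The $N$-body contact
in this channel is
\begin{align}
  C=\abs A^2,\qquad A=\lim_{R\to0}R^{-s}\scalar{\Phi}{F(R,\cdot)}.
\end{align}
For the lowest exponent, and summed over degenerate channels,
$C\epsilon^{2s+2}/(2s+2)$ is the probability of $R<\epsilon$ as
$\epsilon\to0$.  Up to constant factors, $C$ is Tan's contact for $N=2$
and the three-body contact of Ref.~\cite{werner2022} for $N=3$.  The
state $F_1$ has the contact $C_1=2/\Gamma(1+s)$.

With $c=\scalar\Phi{\Phi^0}$, Eq.~\eqref{eq:main} gives
\begin{align}
  \label{eq:A}
  A(t)=c\,\mathcal N\frac{\Gamma(\nu)}{\Gamma(1+s)}
  e^{-iE_0t}\lambda^{\sigma-s}.
\end{align}
Comparing with Eq.~\eqref{eq:radial} at $q=0$ and restoring units, we
find
\begin{align}
  \label{eq:contact}
  C(t)=C_1\abs{\scalar{F_1}{F_0}}^2
  \abs{2\sin\omega_0t}^{(E_0-E_1)/\hbar\omega_0}.
\end{align}
Thus for any $N$ the two primary states determine the contact at all
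times.  By the state-operator correspondence \cite{nishida2007}, the
exponent is the change of a scaling dimension across the quench.

The exponent $2\sigma$ of Ref.~\cite{enss2022} is the special case
$s=-\sigma$.  (The general-$N$ prefactor in the arXiv version of that
work lacks a factor $\Gamma(-\sigma)^{-2}$.)  For three fermions of
equal mass, Eqs.~\eqref{eq:w3} and \eqref{eq:radial} give instead
\begin{align}
  \label{eq:contact3}
  C(t)=0.658\,C_1\abs{2\sin\omega_0t}^{1.2273}.
\end{align}
At a quarter period this is $1.54$ times the ground-state value.


\subsection{Thermal initial states}
\label{sec:thermal}

Now let the system start in equilibrium with $H_0$ at temperature
$T=1/\beta$.  We write $\Tr[e^{-\beta H}C]$ for the Boltzmann weighted
sum of the contacts of the eigenstates of $H$.  We use the Hille-Hardy
formula \cite{rainville1960},
\begin{multline}
  \label{eq:hille}
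  \sum_qe^{-\beta(1+\sigma+2q)}e_q^\sigma(R)\,e_q^\sigma(R')\\
  =\frac{e^{-(R^2+R'^2)\coth(\beta)/2}}{\sinh\beta}\,
  I_\sigma\Bigl(\frac{RR'}{\sinh\beta}\Bigr).
\end{multline}
With $\sigma$ replaced by $s$, its limit $R,R'\to0$ gives the
equilibrium value
\begin{align}
  \label{eq:eq}
  \Tr[e^{-\beta H_1}C]=C_1(2\sinh\beta)^{-1-s}.
\end{align}

For the quench we need the amplitude $A$ for each initial eigenstate
$e_q^\sigma\Phi^0$.  It is
\begin{align}
  \label{eq:Aq}
  A_q(t)&=c\,C_1e^{-i(1+s)t}(1-v)^{-1-s}g_q(-i\cot t),\\
  g_q(\kappa)&=\int_0^\infty dR\,R^{1+s}e^{-\kappa R^2/2}e_q^\sigma(R).
  \notag
\end{align}
Indeed, $(1-i\cot t)/2=1/(1-v)$.  For $q=0$ the integral is therefore
$\mathcal N\Gamma(\nu)(1-v)^\nu/2$, which reproduces Eq.~\eqref{eq:A}.
This holds for every $\sigma$, and the factor in front of $g_q$ does
not depend on $\sigma$.  Linearity then gives Eq.~\eqref{eq:Aq} for all
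$q$.

We first sum over the tower for $\operatorname{Re}\kappa>0$.  We insert
Eq.~\eqref{eq:hille}, expand $I_\sigma$ in its power series and do the
Gaussian integrals, all of which converge absolutely.  With
$\zeta=\abs{\cosh\beta+\kappa\sinh\beta}^{-2}<1$ the result is
\begin{align}
  \sum_q&\,e^{-\beta(1+\sigma+2q)}\abs{g_q(\kappa)}^2\notag\\
  &=\frac{(2\sinh\beta)^{1+s}}2\sum_{k=0}^\infty
  \frac{\Gamma(\nu+k)^2\,\zeta^{\nu+k}}{k!\,\Gamma(1+\sigma+k)}\notag\\
  &=\frac1{C_1}\Bigl(\frac{2\zeta\sinh\beta}{1-\zeta}\Bigr)^{1+s}
  G_{s\to\sigma}(\zeta).
  \label{eq:towersum}
\end{align}
The last step uses $\nu=1+s-\delta$ and Euler's transformation
\begin{align*}
  {}_2F_1(\nu,\nu;1+\sigma;\zeta)
  =\frac{{}_2F_1(-\delta,-\delta;1+\sigma;\zeta)}{(1-\zeta)^{1+s}}.
\end{align*}
The function $G$ that appears is the one of the \emph{reverse} quench.

The identity extends to $\operatorname{Re}\kappa=0$.  For an integer
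$n>(1+s)/2$, the Cauchy-Schwarz inequality gives
$\abs{g_q}\le\|R^s(1+R^2)^{-n}\|\,\|(1+R^2)^ne_q^\sigma\|$.  This is
$\mathcal O(q^n)$, because $R^2$ is tridiagonal in the tower with
entries of order $q$.  The sum over $q$ therefore converges uniformly
for $\operatorname{Re}\kappa\ge0$.  At $\kappa=-i\cot t$ we have
\begin{align}
  \label{eq:zeta}
  \zeta=\frac{\sin^2t}{\sin^2t+\sinh^2\beta}.
\end{align}
The bracket in Eq.~\eqref{eq:towersum} becomes
$\abs{1-v}^2/(2\sinh\beta)$.  By Eqs.~\eqref{eq:eq} and \eqref{eq:Aq},
the tower then contributes
$\abs c^2G_{s\to\sigma}(\zeta)\Tr[e^{-\beta H_1}C]$.

All terms are nonnegative, and the sum over the channels of $H_0$ is
Eq.~\eqref{eq:fid} with the two Hamiltonians interchanged and $v=\zeta$.
We arrive at the exact relation
\begin{align}
  \label{eq:dual}
  \frac{\Tr[e^{-\beta H_0}C(t)]}{\Tr[e^{-\beta H_1}C]}
  =K(\zeta)\equiv\langle F_1\vert\,\zeta^{(H_0-E_1)/2}\,\vert F_1\rangle.
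\end{align}
Time and temperature enter this ratio only through $\zeta$.  The right
side is the overlap of $F_1$ with itself after evolution under
$H_0-E_1$ for the imaginary time $-\frac12\ln\zeta$.

Let $E^{(0)}<E^{(1)}<\dotsc$ be the levels of $H_0$ in which $F_1$ has
nonzero probability $p_n$.  Then
$K=\sum_np_n\zeta^{(E^{(n)}-E_1)/2}$ with $\sum_np_n=1$.  Suppose that
$\gamma=E^{(0)}-E_1>0$, as is the case when $F_1$ is the ground state
and the interaction lowers the ground-state energy.  Then $K$ increases
strictly from $0$ to $1$, and
\begin{align}
  \label{eq:bounds}
  p_0\,\zeta^{\gamma/2}\le K(\zeta)\le\zeta^{\gamma/2}.
\end{align}


\subsection{Many-body system: three-body contact of the unitary Fermi gas}

Consider an ideal two-component Fermi gas with fugacities
$z_\uparrow,z_\downarrow\ll1$ that is quenched to unitarity.  As in
Ref.~\cite{sun2020}, we expand the time dependent expectation value in
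the fugacities.  The contact of a cluster of $N_\uparrow+N_\downarrow$
fermions vanishes in sectors with fewer particles.  Its leading term is
therefore $\Tr[e^{-\beta H_0}C(t)]$ for the cluster alone, multiplied
by $z_\uparrow^{N_\uparrow}z_\downarrow^{N_\downarrow}$ and by the
center-of-mass partition function.  The equilibrium contact of the
unitary gas at the same temperature and densities contains the same
factors.  Hence, at leading order,
\begin{align}
  \label{eq:virial}
  \frac{\mathcal C(t)}{\mathcal C_\text{eq}}=K(\zeta),\qquad
  \zeta\overset{\omega_0\to0}\longrightarrow\frac{(Tt)^2}{1+(Tt)^2},
\end{align}
for every cluster size.  Members of a rotational multiplet share the
same $K$.  In the uniform gas each contact with $\gamma>0$ thus grows
as $t^\gamma$ and approaches its equilibrium value without overshoot.

For pairs, $s=-1/2$ and $\sigma=1/2$ give
$K=\frac2\pi\arcsin\sqrt\zeta$.  In the uniform gas this is
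$\frac2\pi\arctan(Tt)$, the result of Ref.~\cite{cui2024}.

We now compute $K$ for three fermions.  Here $s$ is the lowest unitary
exponent of Sec.~\ref{sec:three}.  The ideal levels are
$E^{(n)}=4+2n$, so $\gamma=3-s$, and
\begin{align}
  \label{eq:p0}
  p_0=w_{s3}\,\frac{\Gamma(\frac{s+5}2)^2}{6\,\Gamma(1+s)}.
\end{align}
The $1/x$ singularity of the unitary ground state $\Psi_1=R^{-2}F_1$
acts as a source,
\begin{align}
  (H_0-E_1)\Psi_1=J\equiv2\pi(1-P)\,\delta^{(3)}(\vec x)\mathcal A(\vec y),
\end{align}
with $\mathcal A\propto y^{s-1}e^{-y^2/2}Y_{10}(\hat y)$.  There is no
further source at $R=0$, where the boundary terms vanish as $R^{s+2}$.
Projecting on the eigenstates of $H_0$ and setting $\zeta=e^{-2\xi}$,
we obtain
\begin{align}
  \label{eq:source}
  \sum_n(2n+\gamma)^2p_n\,\zeta^{n+2}
  =\langle J\vert e^{-\xi H_0}\vert J\rangle.
\end{align}

The oscillator kernel is
\begin{align*}
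  \frac1{(2\pi\sinh\xi)^3}
  \exp\Bigl[-\frac{X^2+X'^2}2\coth\xi+\frac{X\cdot X'}{\sinh\xi}\Bigr].
\end{align*}
At $\vec x=\vec x'=0$ we have $X\cdot X'=\vec y\cdot\vec y'$ in the
direct term and $X\cdot PX'=-\mu\,\vec y\cdot\vec y'$ in the exchange
term.  The angular integrals project on the odd function
$i_1(k)=\frac k3\sum_n(k^2/4)^n/[n!\,(5/2)_n]$.  The right side of
Eq.~\eqref{eq:source} is therefore proportional to
\begin{align*}
  \int_0^\infty\!\!\frac{dy\,dy'}{\sinh^3\xi}\,(yy')^{s+1}
  e^{-\frac{y^2+y'^2}{1-\zeta}}\bigl[i_1(k)+i_1(\mu k)\bigr],
\end{align*}
where $k=yy'/\sinh\xi$ and $1/\sinh\xi=2\sqrt\zeta/(1-\zeta)$.  In the
$n$th term of $i_1$, each radial integral equals
$\frac12\Gamma(\frac{s+3}2+n)(1-\zeta)^{n+(s+3)/2}$.  The overall
constant is fixed by the term $n=0$ of Eq.~\eqref{eq:source}.  This
yields
\begin{align}
  \label{eq:K3}
  K(\zeta)&=p_0\sum_{n=0}^\infty
  \frac{\gamma^2\,b_n}{(2n+\gamma)^2}\,\zeta^{n+\gamma/2},\\
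  \label{eq:gen}
  \sum_nb_n\zeta^n&=\frac{(1-\zeta)^{s-1}}{1+\mu}
  \bigl[\mathcal F(\zeta)+\mu\,\mathcal F(\mu^2\zeta)\bigr],
\end{align}
with $\mathcal F(\zeta)={}_2F_1(\frac{s+3}2,\frac{s+3}2;\frac52;\zeta)$.
Equations \eqref{eq:virial}, \eqref{eq:K3} and \eqref{eq:gen} give the
three-body contact at all times in terms of the single root $s$.

For equal masses, $\mu=1/2$, one finds $p_0=0.6576$, $p_1=0.0890$ and
$p_2=0.0420$.  As a check, $p_1$ can also be obtained from
Eqs.~\eqref{eq:w} and \eqref{eq:radial}.  The states $(\sigma,q)=(3,1)$
and $(5,0)$ contribute $0.0619$ and $0.0271$, which add up to the same
value.

At late times $\zeta\to1$.  By Euler's transformation and Gauss's
summation formula, the right side of Eq.~\eqref{eq:gen} diverges as
$(1-\zeta)^{-3/2}$.  Thus
$(2\zeta\partial_\zeta)^2K\simeq\eta\,(1-\zeta)^{-3/2}$ with
\begin{align}
  \eta=\frac{\gamma^2p_0}{1+\mu}\,
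  \frac{\Gamma(\frac52)\Gamma(s+\frac12)}{\Gamma(\frac{s+3}2)^2}.
\end{align}
Integrating twice with $K(1)=1$ gives $K\simeq1-\eta\sqrt{1-\zeta}$.
For the uniform gas with equal masses we obtain
\begin{align}
  \label{eq:final}
  \frac{\mathcal C_3(t)}{\mathcal C_{3,\text{eq}}}\simeq
  \begin{cases}
    0.658\,(k_BTt/\hbar)^{1.2273}, & t\ll\hbar/k_BT,\\[2pt]
    1-0.665\,\hbar/(k_BTt), & t\gg\hbar/k_BT.
  \end{cases}
\end{align}
The equilibrium value $\mathcal C_{3,\text{eq}}\propto n^3T^{s-2}$ is
known analytically \cite{leyronas2026}, so the result has no free
parameter.


\section{Discussion}
\label{sec:disc}

We have shown that complex scaling describes every quench between two
scale invariant Hamiltonians with real exponents, for any particle
number.  The towers that are populated by a two-body quench all belong
to one stationary solution of energy $-E_0$.  This answers the question
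raised in Ref.~\cite{enss2022}.  The time dependence is explicit, and
only static exponents and overlaps are needed as input.  We have given
the full solution for three fermions and for $N$ impenetrable bosons.
For four or more fermions in three dimensions the static input must
come from a separate few-body calculation.  For the contact,
Eqs.~\eqref{eq:contact} and \eqref{eq:dual} require only one
interacting state.

The predictions can be tested through three-body recombination, whose
rate is proportional to the three-body contact \cite{werner2022}.  This
rate has been measured both for three trapped atoms and in a thermal
cloud \cite{heintze2026}.  According to Eq.~\eqref{eq:final}, the
number of atoms lost after a quench initially grows as $t^{2.227}$.  It
crosses over to linear growth at $t\sim\hbar/k_BT$, which is
$7.6\,\mu$s at $1\,\mu$K.  The quench must be fast on this scale, and
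Eq.~\eqref{eq:contact3} requires an isotropic trap.

Two problems remain open.  First, Eq.~\eqref{eq:virial} is the leading
order in the fugacity.  Its short-time form,
$\mathcal C_3\propto n^3T\,t^{3-s}$, involves the temperature only
through the mean kinetic energy.  We therefore expect
$\mathcal C_3\propto n^{11/3}t^{3-s}$ in a degenerate gas before the
Fermi time, but we have not proved this.  Second, an Efimov channel
introduces a length scale and lies outside our assumptions.  For three
bosons, Eq.~\eqref{eq:main} still describes all channels with real
exponents, so that only the Efimov channel needs to be treated by other
methods \cite{colussi2018, colussi2019}.


\end{document}
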